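\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{gthm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cn}{\mathcal N}
\newcommand{\bone}{\mathbf 1}
\newcommand{\bee}{\mathbf e}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Oscillatory Integral Expansions with Sharp Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the asymptotic expansion of an oscillatory integral persists when the phase is only $C^m$ and the amplitude is only $C^s$. The error has exponent $\min\{s,\mu(s),m-1,\mu(m)-1\}$ and an explicit power of the logarithm. For the nondegenerate phases considered by Gilula, the function $\mu$ is read from the Newton polyhedron. We also remove nondegeneracy and allow any polynomial jet with an isolated critical point. Apart from the logarithm at one transitional value of the smoothness, the error is optimal for every such phase in two variables, for every local extremum in any dimension, and for a large class of Newton polyhedra in any dimension.
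\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the number of derivatives needed to expand
\[
I(\lambda;\phi,\psi)=\int_{\R^d}e^{i\lambda\phi(x)}\psi(x)\,dx
\]
in powers and logarithms of $\lambda$. The phase $\phi$ is real, $\phi(0)=0$, $\nabla\phi(0)=0$, and $\psi$ is supported near the origin. If $\phi$ is analytic and $\psi$ is smooth, there is a complete expansion
\begin{equation}\label{classical}
I(\lambda;\phi,\psi)\sim\sum_p\sum_{r=0}^{d-1}a_{p,r}(\phi,\psi)\lambda^{-p}\log^r\lambda,
\end{equation}
with $p$ in finitely many arithmetic progressions of positive rationals \cite{Mal,AGV}. Varchenko \cite{Var} related its first term to the Newton polyhedron of a nondegenerate phase. Cho, Kamimoto and Nose \cite{CKN} treated amplitudes that vanish at the origin, and Kamimoto and Nose \cite{KN} extended the theory to a class of $C^\infty$ phases.

Much less is known under finite smoothness. Lee and Oh \cite{LO} prove uniform $\lambda^{-d/2}$ bounds with few derivatives when the Hessian is invertible. For expansions at degenerate critical points in several variables, the best result we know is the following. Here $\phi$ is called $k$-nondegenerate if its Taylor polynomial of order $k$ is convenient and nondegenerate (see Section \ref{main}). The exponents $p_0<p_1<\cdots$ and the positive integers $d_j,d'$ are determined by the Newton polyhedron.

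\begin{gthm}[Gilula {\cite[Theorem 2.4(ii)]{Gil}}]
Let $\phi,\psi\in C^m$, with $\phi$ $k$-nondegenerate. If
\begin{equation}\label{old}
m>(k+1)(d_0+\cdots+d_n)+kp_n+d,
\end{equation}
then $I$ has an expansion with exponents $p_0,\dots,p_n$ and error $O(\lambda^{-p_{n+1}}\log^{d'-1}\lambda)$.
\end{gthm}

Gilula points out that \eqref{old} is not sharp. Let $\cn$ be the Newton polyhedron and put $\lf v\rf=\max\{p:v\in p\cn\}$. We show that for all real $m\ge k$ and $0<s\le m$, a $k$-nondegenerate $C^m$ phase and a $C^s$ amplitude give an expansion whose error is $\lambda^{-p_*}$ times an explicit power of $\log\lambda$, where
\begin{equation}\label{pstar}
p_*=\min\{s,\ \mu(s),\ m-1,\ \mu(m)-1\}
\end{equation}
and $\mu(\sigma)=\min_i\lf\bone+\sigma\bee_i\rf$. The number of terms in the expansion no longer plays a role. For $x^5+y^4$ plus higher order terms, an error $\lambda^{-p}$ with $p$ large needs exactly $m=5p+11/4$, whereas \eqref{old} asks for about $125p$ derivatives.

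Formula \eqref{pstar} remains true, with a suitable $\mu$, at every isolated critical point of a polynomial (Theorem \ref{upper}). Theorem \ref{sharp} gives matching lower bounds, including the logarithms. They cover all such phases in the plane, all local extrema, and all convenient polyhedra whose vertices off the axes have at least two coordinates greater than $1$. The polyhedral formula is not exact for every polyhedron; see Section \ref{examples}. For $d\ge3$ we do not determine the exact error for every phase that changes sign.

The upper bound does not differentiate $I$ in $\lambda$. We compare $\phi$ directly with its polynomial part $P$, along the trajectories of a vector field on which $P$ increases at a controlled rate. The comparison is then one-dimensional, and a change of variables carries it out without losing derivatives. For the lower bounds we average over $\lambda$, or over the coefficients of $P$, until there is no cancellation left.

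Several ideas come from earlier work. The lower bound for the weighted gradient is \cite[Lemma 2.1]{Gil}, and integration in weighted gradient directions is used in \cite{Gil,Gre}. Grouping Puiseux roots by order of contact follows Phong and Stein \cite{PS}. The choice of coefficients in Section \ref{polysharp} is Viro's patchworking degeneration \cite{Viro}. The Gamma and cosine factors appearing there are related to the leading coefficient formulas of Denef, Nicaise and Sargos \cite{DNS}.

\subsection{Conventions and terminology}
We take $\lambda\ge2$. The Euclidean norm is $|x|$, the ball of radius $r$ about $0$ is $U_r$, the standard basis is $\bee_1,\dots,\bee_d$, and $\bone=(1,\dots,1)$. We write $x\nabla P=(x_1\partial_1P,\dots,x_d\partial_dP)$. The notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. The letter $\chi$ denotes a smooth cutoff with $0\le\chi\le1$, equal to $1$ near $0$ and with sufficiently small support.

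For $\sigma>0$, $C^\sigma$ is the H\"older class, with its usual meaning for integer $\sigma$. Let $T_\sigma u$ be the Taylor polynomial at $0$ of degree at most $\sigma$, and let $C^\sigma_\flat=\{u\in C^\sigma:T_\sigma u=0\}$. By Taylor's theorem,
\begin{equation}\label{flat}
\|u(r\,\cdot)\|_{C^\sigma(U_1)}\lesssim r^\sigma\|u\|_{C^\sigma(U_r)}\qquad(u\in C^\sigma_\flat,\ r\le1).
\end{equation}
We use the standard H\"older estimates for products, compositions and inverse maps \cite[Appendix A]{Hor}. In particular, $\|F(w)\|_{C^\sigma}\lesssim\|w\|_{C^\sigma}$ if $F$ is smooth, $F(0)=0$ and $\|w\|_\infty\lesssim1$. We also use $|\widehat u(\Lambda)|\lesssim(1+|\Lambda|)^{-\sigma}\|u\|_{C^\sigma}$ for $u$ supported in a fixed interval.

\section{Main results}\label{main}
Throughout, $P$ is a real polynomial with $P(0)=0$ and an isolated real critical point at $0$. Its \textbf{Newton polyhedron} $\cn$ is the convex hull of the sets $\alpha+[0,\infty)^d$, where $x^\alpha$ occurs in $P$. For a face $F$, let $P_F$ be the sum of the terms with exponent in $F$. We call $P$ \textbf{convenient} if $\cn$ meets every axis, and \textbf{nondegenerate} if $\nabla P_F\ne0$ on $(\R\setminus\{0\})^d$ for every compact face $F$. The \textbf{Newton distance} $t$ is given by $1/t=\lf\bone\rf$.

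Let $X$ be a smooth vector field on a punctured neighborhood of $0$. We call $V=XP$ a \textbf{gauge} for $P$ if $V>0$ and, for each $j\ge0$,
\begin{equation}\label{tame}
|P|\lesssim V,\qquad|X^jx|\lesssim|x|,\qquad|X^jV|\lesssim V,\qquad|X^j\dv X|\lesssim1.
\end{equation}
The gauge has \textbf{type} $(k,\mu,\ell)$ if, for every $\sigma\ge0$ and small $\ep$,
\begin{equation}\label{type}
V\gtrsim|x|^k,\qquad\int_{V\le\ep}|x|^\sigma dx\asymp\ep^{\mu(\sigma)}\log^{\ell(\sigma)-1}(1/\ep).
\end{equation}
Since $V\lesssim|x|^2$, we have $k\ge2$.

A \textbf{resolution} of $P$ is a proper real analytic map $\pi$ from a manifold onto a neighborhood of $0$, which is a diffeomorphism off $\pi^{-1}(0)$ and has the following local form. Each point of $\pi^{-1}(0)$ is the center of a chart in which
\[
P\circ\pi=\widetilde P\prod_{j\in J}y_j^{N_j},\qquad
\det D\pi=\widetilde D\prod_{j\in J}y_j^{\nu_j-1},\qquad
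\pi=\widetilde\pi\prod_{j\in J}y_j^{b_j}.
\]
Here $J\ne\emptyset$, the integers $N_j,\nu_j,b_j$ are positive, $\widetilde D$ and $\widetilde\pi$ do not vanish, and either $\widetilde P(0)\ne0$ or $\partial_j\widetilde P(0)\ne0$ for some $j\notin J$. To obtain one, blow up the origin and apply Hironaka's embedded resolution \cite{Hir}. The last condition holds because $\nabla P\ne0$ away from $0$.

When $d=2$ we also use Puiseux roots. Let $n\ge2$ be the order of $P$ at $0$, and rotate the coordinates $(x,y)$ so that $P(0,y)$ has order $n$. For small $x>0$, $P(x,y)$ is a unit times $\prod_{j=1}^n(y-y_j(x))$. Put
\[
f_i=\re y_i,\qquad o_{ij}=\ord_x(f_i-y_j)\in[1,\infty],\qquad q_i(\gamma)=\sum_{j=1}^n\min\{\gamma,o_{ij}\}.
\]
Let $\bar\gamma_i$ be the second largest of $o_{i1},\dots,o_{in}$, counted with repetition. It is finite, because a multiple real root would be a curve of critical points. Define the same data for $P(-x,y)$.

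\begin{lemma}\label{gauges}
Every $P$ has a gauge. More precisely:
\begin{itemize}
\item[(a)] If $P$ is convenient and nondegenerate, then $|x\nabla P|$ is a gauge. Here $k$ is the largest intercept of $\cn$ with an axis, and
\[
\mu(\sigma)=\min_i\lf\bone+\sigma\bee_i\rf.
\]
The integer $\ell(\sigma)$ is the greatest codimension of a face of $\cn$ containing one of the points $(\bone+\sigma\bee_i)/\mu(\sigma)$.
\item[(b)] Each resolution gives a gauge with
\[
k=\max\frac{N_j}{b_j},\qquad\mu(\sigma)=\min\frac{\nu_j+\sigma b_j}{N_j},
\]
taken over all charts and all $j\in J$. The integer $\ell(\sigma)$ is the greatest number of minimizing indices in one chart.
\item[(c)] If $d=2$, there is a gauge with
\[
k=\max_iq_i(\bar\gamma_i),\qquad\mu(\sigma)=\min_i\min_{1\le\gamma\le\bar\gamma_i}\frac{1+\gamma+\sigma}{q_i(\gamma)},
\]
where $i$ runs over the roots in both half-planes. Here $\ell(\sigma)=2$ if for some $i$ the value $\mu(\sigma)$ is taken on an interval of positive length, and $\ell(\sigma)=1$ otherwise.
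\end{itemize}
\end{lemma}

At a local extremum, $\widetilde P$ never vanishes and the gauge in (b) is comparable to $|P|$. Its type can then be read from \eqref{type} with $|P|$ in place of $V$. If the lowest order homogeneous part of $P$ has degree $n$ and an isolated critical point, a single blow-up is a resolution, and
\begin{equation}\label{homog}
V\asymp|x|^n,\qquad k=n,\qquad\mu(\sigma)=(d+\sigma)/n,\qquad\ell(\sigma)=1.
\end{equation}

On each trajectory of $X$ we apply the next lemma.

\begin{lemma}\label{oned}
Let $m>1$ and $0<s\le m$. Let $f$ lie in a bounded subset of $C^\infty[-1,1]$, with $f'\gtrsim1$. Let $g$ be real with $\|g\|_{C^m[-1,1]}$ sufficiently small, and let $a,b$ be supported in $[-\frac12,\frac12]$. Then, for all $\Lambda>0$,
\begin{align}
\Big|\int(e^{i\Lambda(f+g)}-e^{i\Lambda f})\,b\,d\tau\Big|&\lesssim\frac{\Lambda\|g\|_{C^m}}{(1+\Lambda)^m}\|b\|_{C^m},\label{od1}\\
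\Big|\int e^{i\Lambda(f+g)}a\,d\tau\Big|&\lesssim\Big(\frac1{(1+\Lambda)^s}+\frac{\Lambda\|g\|_{C^m}}{(1+\Lambda)^m}\Big)\|a\|_{C^s}.\label{od2}
\end{align}
\end{lemma}

For a gauge of type $(k,\mu,\ell)$, define
\[
B_\sigma(\lambda)=\begin{cases}
\lambda^{-\sigma}&\text{if }\sigma<\mu(\sigma),\\
\lambda^{-\sigma}\log^{\ell(\sigma)}\lambda&\text{if }\sigma=\mu(\sigma),\\
\lambda^{-\mu(\sigma)}\log^{\ell(\sigma)-1}\lambda&\text{if }\sigma>\mu(\sigma).
\end{cases}
\]
In Lemma \ref{gauges} the slopes of $\mu$ are at most $1/2$, so the middle case occurs for just one $\sigma$.

\begin{theorem}\label{upper}
Let $P$ have a gauge of type $(k,\mu,\ell)$. Let $m>k$, or let $m=k$ be an integer, and let $0<s\le m$. Suppose that $\phi$ is real, $\phi-P\in C^m_\flat$, and $\psi\in C^s$ is supported sufficiently near $0$. Then
\begin{equation}\label{compare}
|I(\lambda;\phi,\psi)-I(\lambda;P,\chi T_s\psi)|\lesssim\|\psi\|_{C^s}\big(B_s(\lambda)+\|\phi-P\|_{C^m}\,\lambda B_m(\lambda)\big).
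\end{equation}
Consequently, with $p_*$ as in \eqref{pstar},
\[
I(\lambda;\phi,\psi)=\sum_{p\le p_*}\sum_{r=0}^{d-1}a_{p,r}(P,\chi T_s\psi)\lambda^{-p}\log^r\lambda+O\big(B_s(\lambda)+\lambda B_m(\lambda)\big).
\]
\end{theorem}

Taking $P=T_m\phi$ and the gauge (a) covers every $k$-nondegenerate phase of class $C^m$, $m\ge k$.

The critical point has to be isolated. Otherwise, add to $P$ tiny quadratic bumps at a sequence of critical points tending to $0$. This flat smooth perturbation creates Morse critical points with nonzero critical values $c$, and they contribute terms $e^{ic\lambda}\lambda^{-d/2}$.

Call a finite sum of terms $a\lambda^{-p}\log^r\lambda$, with $p\in\R$ and $r\in\N=\{0,1,\dots\}$, a \textbf{power-log sum}. A rate $\beta(\lambda)$ is \textbf{unavoidable} for a class of pairs $(\phi,\psi)$ if the following holds. For every positive $\omega(\lambda)\to0$, the class contains pairs, with $\psi$ supported arbitrarily near $0$, such that
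\[
I(\lambda;\phi,\psi)-S(\lambda)\ne O(\omega(\lambda)\beta(\lambda))\quad\text{for every power-log sum }S.
\]
We say that $\beta$ is \textbf{optimal in $C^\sigma$} if $\beta$ is unavoidable for the pairs $(P,\psi)$ with $\psi\in C^\sigma$, and if, when $\sigma\ge k$, the rate $\lambda\beta$ is unavoidable for the pairs $(P+g,\chi)$ with real $g\in C^\sigma_\flat$.

\begin{theorem}\label{sharp}
Let $\sigma>0$.
\begin{itemize}
\item[(i)] For every $P$, the rate $\lambda^{-\sigma}$ is optimal in $C^\sigma$. In particular, $B_\sigma$ is optimal when $\sigma<\mu(\sigma)$.
\item[(ii)] In the situation \eqref{homog}, $B_\sigma$ is optimal in $C^\sigma$ for all $\sigma$.
\end{itemize}
If $\sigma>\mu(\sigma)$, then $B_\sigma$ is optimal in $C^\sigma$ in each of the following cases:
\begin{itemize}
\item[(iii)] for every $P$ with a local extremum at $0$, and whenever $\mu(\sigma)<1$;
\item[(iv)] for every $P$ in two variables, with the gauge of Lemma \ref{gauges}(c);
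\item[(v)] for some nondegenerate $P$ with prescribed convenient Newton polyhedron $\cn$, with the gauge of Lemma \ref{gauges}(a), provided every vertex of $\cn$ off the axes has at least two coordinates greater than $1$.
\end{itemize}
\end{theorem}

In these cases neither error term of Theorem \ref{upper} can be reduced by any prescribed factor tending to zero, even if other exponents and coefficients are allowed. At the one value $\sigma=\mu(\sigma)$, the power of $\lambda$ is always optimal by (i), but we prove optimality of the logarithm only in case (ii).

\section{The Newton polyhedron}
\subsection{Reading off the smoothness}\label{examples}
Let $P$ be convenient and nondegenerate, and let $m\ge k$. Up to logarithms, Theorem \ref{upper} gives the error $\lambda^{-p}$ as soon as $s\ge p$, $m\ge p+1$, and
\[
\bone+s\bee_i\in p\cn,\qquad\bone+m\bee_i\in(p+1)\cn\qquad(1\le i\le d).
\]
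For $x^5+y^4$ we have $\mu(\sigma)=9/20+\sigma/5$ and $\ell=1$. With $s=m\ge5$, the optimal error is $\lambda^{11/20-m/5}$. The least integer allowed by \eqref{old} is $m=11$, for which \cite{Gil} gives the error $\lambda^{-1/2}$. The optimal error there is $\lambda^{-33/20}$.

Some condition on the vertices is needed in Theorem \ref{sharp}(v). For the polyhedron of $xy+x^k+y^k$, $k\ge3$, Lemma \ref{gauges}(a) gives $\mu(\sigma)=1+\sigma/k$. But every phase with this polyhedron is Morse, and \eqref{homog} gives the true value $1+\sigma/2$. Faces of this kind are known to give false poles of zeta functions; see \cite{ELT}.

\subsection{An integral attached to a face}
The next proposition provides both the volume estimate in Lemma \ref{gauges}(a) and the nonvanishing needed for Theorem \ref{sharp}(v).

\begin{proposition}\label{poly}
Let $A$ be a finite set of linear forms on a finite-dimensional real vector space $E$. Let $A_0\subset A$ and $v=\sum_{\alpha\in A_0}\theta_\alpha\alpha$, with all $\theta_\alpha>0$. Assume that $u=0$ is the only vector with $v(u)=0$ and $\alpha(u)\ge0$ for all $\alpha\in A$. Let $\omega_\alpha=0$ on $A_0$ and $\omega_\alpha>0$ on $A\setminus A_0$, and put $E_0=\bigcap_{\alpha\in A_0}\ker\alpha$. Then there is $C>0$ such that, for Schwartz functions $h_\alpha$ with $h_\alpha(0)=1$,
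\begin{multline*}
\lim_{L\to\infty}L^{-\dim E_0}\int_E\prod_{\alpha\in A}h_\alpha(e^{-\alpha(u)-L\omega_\alpha})\,e^{-v(u)}du\\
=C\int_{E/E_0}\prod_{\alpha\in A_0}h_\alpha(e^{-\alpha(u)})\,e^{-v(u)}du.
\end{multline*}
\end{proposition}

\begin{proof}
Write $u=u'+Lu''$, with $u''\in E_0$ and $u'$ in a fixed complement. The factors indexed by $A_0$, together with $e^{-v(u)}$, depend only on $u'$, and their product is $O(e^{-c|u'|})$. The product of the other factors tends almost everywhere to the indicator of
\[
\Pi=\{u''\in E_0:\alpha(u'')+\omega_\alpha\ge0\text{ for all }\alpha\notin A_0\},
\]
which is a neighborhood of $0$ in $E_0$. By hypothesis and compactness, each $u''\ne0$ satisfies $\alpha(u'')\le-c|u''|$ for some $\alpha\notin A_0$. So $\Pi$ is bounded. Since $|h_\alpha(e^{-z})|\lesssim\min\{1,e^z\}$, the second product is $O(\min\{1,e^{C|u'|-c|u''|}\})$ for $L\ge1$. Dominated convergence applies.
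\end{proof}

Now let $A$ be the set of vertices of a convenient $\cn$, and let $v$ have positive coordinates. Let $F$ be the face with $v/\lf v\rf$ in its relative interior, and let $l$ be its codimension. This face is compact, so there is $w$ with $w\cdot\alpha=1$ on $A\cap F$ and $w\cdot\alpha>1$ on $A\setminus F$.

Substitute $x_j=\lambda^{-w_j}e^{-u_j}$, and apply the proposition with $A_0=A\cap F$, $L=\log\lambda$ and $\omega_\alpha=w\cdot\alpha-1$. Its hypothesis holds because $A$ has a point on every axis. Since $\dim F^\perp=l-1$, we get
\begin{equation}\label{face}
\int_{(0,\infty)^d}\prod_{\alpha\in A}h_\alpha(\lambda x^\alpha)\,x^{v-\bone}dx=(CK+o(1))\lambda^{-\lf v\rf}\log^{l-1}\lambda,
\end{equation}
where
\begin{equation}\label{K}
K=\int_{\R^d/F^\perp}\prod_{\alpha\in A\cap F}h_\alpha(e^{-\alpha\cdot u})\,e^{-v\cdot u}du.
\end{equation}

\section{Proof of Lemma \ref{gauges}}
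\subsection{Nondegenerate phases}\label{newtongauge}
Put $V=|x\nabla P|$ and $W=\max_{\alpha\in A}|x^\alpha|\gtrsim|x|^k$. Near $0$, the polynomial $P$ and all its iterated derivatives by the fields $x_j\partial_j$ are $O(W)$.

We recall why $V\gtrsim W$ \cite[Lemma 2.1]{Gil}. If this failed, curve selection would give an arc $x_j=c_j\tau^{w_j}+\cdots$, with all $c_j\ne0$ and $w_j>0$, along which $V=o(W)$. Comparing leading terms gives $\nabla P_F(c)=0$ for the compact face $F$ with normal $w$, a contradiction.

Let $X=\sum_ja_jx_j\partial_j$, where $a_j=x_j\partial_jP/V$. Then $XP=V$. The iterated $x_i\partial_i$ derivatives of $a_j$ are bounded, and those of $V$ are $O(V)$. This gives \eqref{tame}, and also
\begin{equation}\label{coord}
|X^j(x_1^\sigma)|\lesssim x_1^\sigma\qquad(x_1>0).
\end{equation}
For \eqref{type}, use $|x|^\sigma\asymp\sum_i|x_i|^\sigma$ and apply \eqref{face} with $v=\bone+\sigma\bee_i$. Take each $h_\alpha$ nonnegative, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, so that $K>0$.

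\subsection{General phases}
Work in a small chart of the resolution, and write $y^N=\prod_{j\in J}y_j^{N_j}$. If $\widetilde P(0)\ne0$, take the field $\pm y_j\partial_j$ for some $j\in J$. Otherwise take $\pm\partial_j$, with $j\notin J$ and $\partial_j\widetilde P(0)\ne0$. Choose the sign separately on each orthant in the variables indexed by $J$, so that the derivative of $P\circ\pi$ is positive and comparable to $|y^N|$.

Let $X$ be the sum of finitely many such fields, weighted by a partition of unity near the compact set $\pi^{-1}(0)$. The integer $N_j$ is the order of $P\circ\pi$ along $y_j=0$. Hence the monomials $|y^N|$ of overlapping charts are locally comparable, and $V=XP\asymp|y^N|$.

On each closed orthant of a chart, $X$ is a combination with smooth coefficients of $y_j\partial_j$ for $j\in J$ and $\partial_j$ for $j\notin J$. It therefore preserves the smooth multiples of $y^N$ and of $y^b$. Its divergence with respect to $|\det D\pi|\,dy$ is smooth there. This proves \eqref{tame}.

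Finally $|x|\asymp|y^b|$. This gives $V\gtrsim|x|^k$, and reduces \eqref{type} to the elementary integrals $\int_{|y^N|\le\ep}\prod_{j\in J}|y_j|^{\nu_j+\sigma b_j-1}dy$ over cubes.

\subsection{Phases in two variables}
We repeatedly use that a convergent Puiseux series $F$ satisfies $|(x\partial_x)^jF|\lesssim|F|$ for small $x>0$. Fix $M$ with $|y_j|\le Mx$, and work first in the sector $|y|\le5Mx$. Define
\[
\rho_{ij}^2=|y-y_i|^2+|y-y_j|^2,\qquad\delta^{-2}=\sum_{i<j}\rho_{ij}^{-2},\qquad W=\prod_j(|y-y_j|+\delta).
\]
There is no multiple real root, so $\rho_{ij}>0$. The function $\delta$ is comparable to the distance from $y$ to the second nearest root. Put
\[
Z_1=x\partial_x+\sum_{i<j}\frac{\delta^2}{\rho_{ij}^2}\,xf_i'(x)\,\partial_y,\qquad Z_2=\delta\,\partial_y.
\]
The weights $\delta^2/\rho_{ij}^2$ have sum $1$.

\emph{Derivative bounds.} Fix $(x_0,y_0)$, and let $y_a$ be a nearest root. Write $\delta_0,W_0$ for the values at this point, and put $R_j=|y_0-y_j(x_0)|+\delta_0$. Use the coordinates $u$ given by
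\[
x=x_0(1+u_1),\qquad y=y_0+f_a(x)-f_a(x_0)+\delta_0u_2.
\]
This map has constant Jacobian, and its derivatives are $O(x_0)$.

We have $|f_a-y_j|\le2R_j$ at $x_0$. Hence $y-y_j$ and $x(f_j-f_a)'$ are $O(R_j)$, together with all their $u$ derivatives. Also $\rho_{ij}\asymp R_i+R_j$ at $u=0$. So on a fixed small ball in $u$, the functions $\rho_{ij}/(R_i+R_j)$ and $\delta/\delta_0$ are bounded below and bounded in $C^\infty$, and $W\asymp W_0$. It follows that $P/W_0$ and
\[
Z_1=(1+u_1)\partial_{u_1}+\sum_{i<j}\frac{\delta^2\,x(f_i-f_a)'}{\rho_{ij}^2\,\delta_0}\,\partial_{u_2},\qquad Z_2=\frac\delta{\delta_0}\partial_{u_2}
\]
are bounded in $C^\infty$ on that ball, uniformly in $(x_0,y_0)$.

\emph{The lower bound.} We claim that $V:=((Z_1P)^2+(Z_2P)^2)^{1/2}\gtrsim W$. These functions are semialgebraic. So if the claim fails, then $V=o(W)$ along a real Puiseux arc $y=f(x)$. On this arc,
\[
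x\frac d{dx}P(x,f(x))=Z_1P+\sum_{i<j}\frac{\delta\,x(f-f_i)'}{\rho_{ij}^2}\,Z_2P=O(V),
\]
because $|x(f-f_i)'|\lesssim|f-f_i|\le\rho_{ij}$. The series $P(x,f(x))$ is zero or has positive order, so it is also $o(W)$. Thus the nearest root is at distance $o(\delta)$, while all others are at distance $\gtrsim\delta$. The product rule now gives $|Z_2P|\asymp W$, a contradiction.

Consequently $X=\sum_i(Z_iP/V)Z_i$ satisfies $XP=V$ and \eqref{tame} in the sector. Do the same for $x<0$. In $|y|\ge2M|x|$ use $\pm y\partial_y$, with the sign for which $\pm y\partial_yP\asymp|y|^n$. On the overlaps $\delta\asymp|y|$. There each field has derivatives of order $j$ of size $O(|y|^{1-j})$, and gives $XP\asymp|y|^n$. A partition of unity homogeneous of degree zero therefore joins them into a gauge.

\emph{The type.} Put $z_i=|y-f_i|+x^{\bar\gamma_i}$. Two roots lie within $O(x^{\bar\gamma_i})$ of $f_i$, so $\delta\lesssim z_i$ for every $i$. If $y_i$ is a nearest root, then $y$ and two roots lie within $O(\delta)$ of $f_i$, so $z_i\asymp\delta$. Hence
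\[
W\asymp\min_i\prod_j(z_i+x^{o_{ij}}).
\]
The $i$th product is comparable to $x^{q_i(\gamma)}$ when $z_i\asymp x^\gamma$, where $1\le\gamma\le\bar\gamma_i$. This gives the stated $k$.

Decompose into the sets $x\asymp2^{-a}$, $z_i\asymp2^{-b}$. The integral in \eqref{type} over the sector is comparable to the sum of $2^{-(1+\sigma)a-b}$ over all $i$ and all integers $a,b$ with
\[
a\le b\le\bar\gamma_ia,\qquad aq_i(b/a)\ge\log_2(1/\ep).
\]
The function $aq_i(b/a)$ is piecewise linear, and summing geometric series gives the stated $\mu$ and $\ell$. The region $|y|\ge2M|x|$ contributes $\ep^{(2+\sigma)/n}$, which corresponds to $\gamma=1$. \qed

\section{Proof of Lemma \ref{oned}}
Both estimates are trivial for $\Lambda\le1$, so let $\Lambda>1$. Take $f$ as the new variable, and multiply $g$ by a cutoff equal to $1$ on the supports of the amplitudes. We may then assume that $f(\tau)=\tau$, and that $g,a,b$ are defined on $\R$ and supported in a fixed interval.

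The map $\tau\mapsto\tau+g(\tau)$ has an inverse $y\mapsto y+G(y)$, with $G$ bounded in $C^m$. The identity $G(y)=-g(y+G(y))$ gives $\|G\|_{C^m}\lesssim\|g\|_{C^m}$.

Put
\[
H(y)=\int_y^{y+G(y)}b(\tau)\,d\tau=G(y)\int_0^1b(y+\theta G(y))\,d\theta.
\]
Then $H$ has compact support and $\|H\|_{C^m}\lesssim\|g\|_{C^m}\|b\|_{C^m}$. The integral in \eqref{od1} equals
\[
\int e^{i\Lambda y}H'(y)\,dy=-i\Lambda\int e^{i\Lambda y}H(y)\,dy,
\]
and \eqref{od1} follows.

The integral in \eqref{od2} is $\int e^{i\Lambda y}a(y+G)(1+G')\,dy$. The function $a(y+G)$ has $C^s$ norm $O(\|a\|_{C^s})$. Its product with $G'$ has $C^{\min\{s,m-1\}}$ norm $O(\|a\|_{C^s}\|g\|_{C^m})$. This proves \eqref{od2}. \qed

\section{Proof of Theorem \ref{upper}}
\subsection{Integration along the flow}
Integrating the distribution function in \eqref{type} gives, for fixed small $r$,
\begin{equation}\label{size}
\int_{U_r}\frac{|x|^\sigma\,dx}{(1+\lambda V)^N}\asymp\begin{cases}B_\sigma(\lambda)&\text{if }N=\sigma,\\ \lambda^{-\mu(\sigma)}\log^{\ell(\sigma)-1}\lambda&\text{if }N>\mu(\sigma).\end{cases}
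\end{equation}

Let $\Phi_\tau$ be the flow of $X$. By \eqref{tame} and Gronwall's inequality, it is defined for $|\tau|\le1$ and small $x\ne0$, with $|\Phi_\tau x|\asymp|x|$ and $V(\Phi_\tau x)\asymp V(x)$. Its Jacobian is $D_\tau(x)=\exp\int_0^\tau\dv X(\Phi_{\tau'}x)\,d\tau'$. Again by \eqref{tame}, the functions of $\tau$
\[
\frac{\Phi_\tau x}{|x|},\qquad D_\tau(x),\qquad f(\tau)=\frac{P(\Phi_\tau x)}{V(x)}
\]
are bounded in $C^\infty[-1,1]$ uniformly in $x$, and $f'\gtrsim1$.

Fix $\eta\in C_c^\infty(-\frac12,\frac12)$ with integral $1$. Changing variables for each $\tau$ and averaging, we get
\begin{equation}\label{flow}
\int F\,dx=\int_{U_r}\int F(\Phi_\tau x)D_\tau(x)\eta(\tau)\,d\tau\,dx
\end{equation}
for integrable $F$ supported in $U_{cr}$.

Write $\phi=P+g$ and $\psi=\psi_0+u$, where $\psi_0=\chi T_s\psi$ and $u\in C^s_\flat$. We may assume $\|\psi\|_{C^s}=1$. The difference in \eqref{compare} is
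\[
\int(e^{i\lambda\phi}-e^{i\lambda P})\psi_0\,dx+\int e^{i\lambda\phi}u\,dx.
\]
Apply \eqref{flow} to both terms. For fixed $x$, put $\Lambda=\lambda V(x)$ and $g_x(\tau)=g(\Phi_\tau x)/V(x)$. The phase in the inner integral is then $\Lambda(f+g_x)$. By \eqref{flat},
\[
\|g_x\|_{C^m}\lesssim\frac{|x|^m}{V(x)}\|g\|_{C^m(U_{C|x|})}\lesssim|x|^{m-k}\|g\|_{C^m(U_{C|x|})}.
\]
This tends to $0$ with $x$. That is clear if $m>k$. If $m=k$ is an integer, it follows from the continuity of the derivatives of $g$, which vanish at $0$.

So Lemma \ref{oned} applies when $r$ is small, with $b=\psi_0(\Phi_\tau x)D_\tau\eta$ and $a=u(\Phi_\tau x)D_\tau\eta$. We have $\|b\|_{C^m}\lesssim1$ and, by \eqref{flat}, $\|a\|_{C^s}\lesssim|x|^s$. The difference is therefore at most a constant times
\[
\int_{U_r}\frac{|x|^s\,dx}{(1+\lambda V)^s}+\lambda\|g\|_{C^m}\int_{U_r}\frac{|x|^m\,dx}{(1+\lambda V)^m}.
\]
Now \eqref{size} proves \eqref{compare}. The expansion follows by applying \eqref{classical} to $(P,\psi_0)$. \qed

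\subsection{Varchenko's bound as a special case}
Let $P$ be convenient and nondegenerate, with $m>k$ and $0<s\le m$. Then the bound
\[
|I(\lambda;\phi,\psi)|\lesssim\lambda^{-1/t}\log^{\ell(0)-1}\lambda
\]
holds for all pairs in Theorem \ref{upper} \emph{if and only if} $s\ge1/t$ and $m\ge1+1/t$.

Indeed, it holds for $(P,\psi_0)$ by \eqref{flow}, integration by parts in $\tau$, and \eqref{size}. From $|x|^k\lesssim V$ we get $\mu(\sigma)\ge1/t+\sigma/k$. Thus $\mu(s)>1/t$ and $\mu(m)>1+1/t$, and the stated conditions give $B_s+\lambda B_m\lesssim\lambda^{-1/t}$. Their necessity follows from Theorem \ref{sharp}(i).

\section{Preliminaries for the proof of Theorem \ref{sharp}}
Say that a rate $\beta$ is \textbf{attained} if, for every neighborhood $U$ of $0$, there are arbitrarily large $\lambda$ and functions $u_\lambda\in C_c^\infty(U\setminus\{0\})$ with
\begin{equation}\label{attain}
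\|u_\lambda\|_{C^\sigma}\lesssim1,\qquad\|u_\lambda\|_\infty\lesssim\lambda^{-\sigma/k},\qquad|I(\lambda;P,u_\lambda)|\gtrsim\beta(\lambda).
\end{equation}
The constants may depend on $U$. Passing to real or imaginary parts, we may take $u_\lambda$ real.

\subsection{From a family of amplitudes to a single example}
\begin{proposition}\label{hump}
If $\beta=B_\sigma$ is attained, then it is optimal in $C^\sigma$.
\end{proposition}

\begin{proof}
For the amplitude problem, put $\Delta(\lambda;v)=I(\lambda;P,v)$ and $\beta'=\beta$. For the phase problem, where $\sigma\ge k$, put
\[
\Delta(\lambda;v)=\int e^{i\lambda P}(e^{i\lambda v}-1)\,dx,\qquad\beta'=\lambda\beta.
\]
In the second case $w=\lambda u_\lambda$ is bounded. So $e^{i\ep w}-1-i\ep w$ has $C^\sigma$ norm $O(\ep^2\lambda)$, and it vanishes near $0$. By \eqref{compare} with $\phi=P$,
\begin{equation}\label{linear}
\Delta(\lambda;\ep u_\lambda)=i\ep\lambda I(\lambda;P,u_\lambda)+O(\ep^2\lambda\beta(\lambda)).
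\end{equation}
In both problems, then, $|\Delta(\lambda;\ep u_\lambda)|\gtrsim\ep\beta'(\lambda)$ for each fixed small $\ep$ and arbitrarily large $\lambda$.

In both problems $\Delta$ is additive over functions with disjoint supports, and $|\Delta(\lambda;v)|\lesssim\lambda\|v\|_\infty$. It also decreases rapidly in $\lambda$ when $v\in C_c^\infty(U\setminus\{0\})$ has small $C^\sigma$ norm. For the phase problem this is because $|Xv|\lesssim|x|^\sigma\|v\|_{C^\sigma}$, so that $X(P+v)>0$.

We may enlarge $\omega$ so that $\omega\ge1/\log\lambda$. Put $\varrho=\omega\beta'$. Suppose that $v_i,\lambda_i',\lambda_i$ have been chosen for $i<j$. First choose $\lambda_j'>j$ so that
\[
\Big|\sum_{i<j}\Delta(\lambda;v_i)\Big|\le\varrho(\lambda)\qquad(\lambda\ge\lambda_j').
\]
Next choose $U$ disjoint from the earlier supports and inside $\{\chi=1\}$. Take $\ep$ so small that every $v=\ep u_\lambda$ has $C^\sigma$ norm at most a small constant times $2^{-j}$, and satisfies $|\Delta(\,\cdot\,;v)|\le2^{-j}\varrho$ at all the points chosen so far. Since $\omega\to0$, we can finally choose $\lambda_j>\lambda_j'$ so that $v_j=\ep u_{\lambda_j}$ satisfies $|\Delta(\lambda_j;v_j)|\ge j\varrho(\lambda_j)$.

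The sum $v=\sum v_j$ belongs to $C^\sigma_\flat$, and
\[
|\Delta(\lambda_j';v)|\le2\varrho(\lambda_j'),\qquad|\Delta(\lambda_j;v)|\ge(j-2)\varrho(\lambda_j).
\]
Suppose that $\Delta(\lambda;v)=S+O(\varrho)$ for a power-log sum $S$. The first inequality forces the leading term of $S$ to be $o(\beta')$. Hence $S=O(\beta'/\log\lambda)=O(\varrho)$, which contradicts the second inequality.

This settles the amplitude problem. For the phase problem, note that $I(\lambda;P+v,\chi)=I(\lambda;P,\chi)+\Delta(\lambda;v)$, and that $I(\lambda;P,\chi)$ has a complete expansion.
\end{proof}

\subsection{Homogeneous amplitudes}
\begin{proposition}\label{symbol}
Let $\sigma>\mu(\sigma)$. Let $u=|x|^\sigma$ or, for the gauge of Lemma \ref{gauges}(a), let $u=\max\{x_1,0\}^\sigma$. Then $I(\lambda;P,\chi u)=O(B_\sigma)$. If this integral is not $o(B_\sigma)$, then $B_\sigma$ is attained.
\end{proposition}

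\begin{proof}
By \eqref{tame} or \eqref{coord}, $|X^j(\chi u)|\lesssim|x|^\sigma$ for all $j$. In the second case the flow preserves the sign of $x_1$. So the first assertion follows from \eqref{flow}, integration by parts in $\tau$, and \eqref{size}.

Put $u^R=\chi(x/R)u$, where $R=M\lambda^{-1/k}$. For large $\lambda$, the function $\chi u-u^R$ satisfies the same derivative bounds, uniformly in $R$. It is supported where $\lambda V\gtrsim M^k$. One more integration by parts gives $|I(\lambda;P,\chi u-u^R)|\lesssim M^{-k}B_\sigma$. So for a fixed large $M$, we have $|I(\lambda;P,u^R)|\gtrsim B_\sigma$ along a sequence of $\lambda$.

By homogeneity, $\|u^R\|_\infty\lesssim R^\sigma$, and $u^R$ is bounded in $C^\sigma$ (in $C^{\sigma-1,1}$ if $\sigma$ is an integer). To obtain \eqref{attain}, subtract $u^{R'}$ and mollify, with $R'$ and the mollification scale sufficiently small in terms of $\lambda$.
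\end{proof}

\subsection{Two test functions}
Fix a probability density $\rho\in C_c^\infty(1,2)$. Put $h^*(y)=\int e^{i\xi y}\rho(\xi)\,d\xi$ and $h=\re h^*$. Both are Schwartz functions with value $1$ at $0$, and $h$ is even. Inserting $e^{-\ep y}$ and letting $\ep\to0$ gives
\begin{equation}\label{mellin}
\int_0^\infty h^*(y)y^{\theta-1}dy=\Gamma(\theta)e^{i\pi\theta/2}\int\xi^{-\theta}\rho(\xi)\,d\xi\qquad(\theta>0).
\end{equation}
This never vanishes, and the corresponding integral of $h$ is positive for $0<\theta<1$.

\section{Proof of Theorem \ref{sharp}}
\subsection{Oscillating amplitudes: parts (i) and (ii)}
For (i), take $u_\lambda=\lambda^{-\sigma}e^{-i\lambda P}\zeta$, where $\zeta\in C_c^\infty(U\setminus\{0\})$ has nonzero integral. Thus $\beta=\lambda^{-\sigma}$ is attained. The proof of Proposition \ref{hump} used $\beta=B_\sigma$ only for the error in \eqref{linear}. Here that error is trivially $O(\ep^2\lambda^{2-2\sigma})=O(\ep^2\lambda\beta)$, so the same proof applies.

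For (ii), let $\delta(x)=|x|/(1+\lambda|x|^n)$ and
\[
u_\lambda=\chi(x)\big(1-\chi(x/R')\big)\,\delta^\sigma e^{-i\lambda P},
\]
with $\chi$ supported in $U$. The function $\delta$ is uniformly Lipschitz, $\delta\le\lambda^{-1/n}$, and $|\partial^\alpha u_\lambda|\lesssim\delta^{\sigma-|\alpha|}$ for every $\alpha$. These facts give the first two bounds in \eqref{attain}. For small $R'=R'(\lambda)$, \eqref{size} gives $I(\lambda;P,u_\lambda)\asymp B_\sigma$. Now apply Proposition \ref{hump}.

From now on $\sigma>\mu(\sigma)$. It remains to show that $B_\sigma$ is attained in cases (iii)--(v).

\subsection{Positivity: part (iii)}
At an extremum we may assume $P\ge0$. Choose $H\in C_c^\infty(\R)$ with $H\ge0$ on $[0,\infty)$ and $H(0)>0$. Adjust it on the negative axis so that its moments vanish up to an order greater than $\mu(\sigma)$. If instead $\mu(\sigma)<1$, take $H\ge0$ everywhere, with no moment condition.

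In both cases $H(y)=\int\widetilde H(\xi)e^{i\xi y}d\xi$, where $\widetilde H$ is Schwartz and $|\xi|^{-\mu(\sigma)}\widetilde H$ is integrable. Since $|P|\lesssim V$,
\[
\int\widetilde H(\xi)\,I(\lambda\xi;P,\chi|x|^\sigma)\,d\xi=\int H(\lambda P)\chi|x|^\sigma dx\gtrsim\int_{V\le c/\lambda}|x|^\sigma dx\asymp B_\sigma(\lambda).
\]
By Proposition \ref{symbol}, conjugation, and the trivial bound for $|\lambda\xi|\le2$,
\[
|I(\lambda\xi;P,\chi|x|^\sigma)|\lesssim B_\sigma(\lambda)\,|\xi|^{-\mu(\sigma)}\log^{\ell(\sigma)-1}(2+|\xi|).
\]
If $I(\lambda;P,\chi|x|^\sigma)$ were $o(B_\sigma)$, dominated convergence would contradict the lower bound. So $B_\sigma$ is attained, by Proposition \ref{symbol}.

\subsection{Two variables: part (iv)}
If $\ell(\sigma)=2$, then $1/\mu(\sigma)$ is a slope of some $q_i$ on $[1,\bar\gamma_i]$. These slopes are at least $2$, so (iii) applies.

Assume $\ell(\sigma)=1$. Let $(i,\gamma)$ give the minimum in Lemma \ref{gauges}(c), say in the half-plane $x>0$, and put $\kappa=q_i(\gamma)\le k$. For each $j$ such that $q_j$ takes the value $\kappa$, let $\gamma_j$ be the least solution of $q_j(\gamma_j)=\kappa$. Put $n_j=\#\{l:o_{jl}\ge\gamma_j\}\ge1$. Then $\gamma_i=\gamma$ and $n_i\ge2$.

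Identify $j$ and $j'$ if $\ord(f_j-f_{j'})\ge\min\{\gamma_j,\gamma_{j'}\}$. Such indices have the same $\gamma_j$ and $n_j$, and we keep one from each class. For a small fixed $\vartheta>0$, the remaining intervals $|y-f_j|\le2x^{\gamma_j-\vartheta}$ are disjoint when $x$ is small.

Let $\chi_1$ be a cutoff in $y$. We claim that, as $x\to0$, locally uniformly in $\tau>0$,
\begin{equation}\label{slice}
\int h(\tau x^{-\kappa}P(x,y))\chi_1(y)\,dy=\sum_{j:\,n_j\ge2}x^{\gamma_j}\Big(\int h(\tau Q_j(Y))\,dY+o(1)\Big),
\end{equation}
where $Q_j$ is a real polynomial of degree $n_j$.

If $y_j$ is a root nearest to $y$, then $|P|\asymp\prod_l(|y-f_j|+x^{o_{jl}})$. So for small $\vartheta$ we have $|P|\gtrsim x^{\kappa-\vartheta}$ outside the middle halves of our intervals. Up to an error $O(x^N)$ for every $N$, we may therefore insert smooth cutoffs adapted to these intervals.

In the $j$th interval put $y=f_j+x^{\gamma_j}Y$. The factorization of $P$ shows that $x^{-\kappa}P$ converges locally uniformly to a polynomial $Q_j(Y)$ of degree $n_j$. It also shows that $x^{-\kappa}|P|\asymp|Y|^{n_j}$ for $C\le|Y|\le2x^{-\vartheta}$. Dominated convergence gives the terms in \eqref{slice}.

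If $n_j=1$, use $Y'=x^\vartheta Y$ instead. The polynomials $x^{\vartheta-\kappa}P$ in $Y'$ have bounded degree and converge to $cY'$, with $c\ne0$. Writing $h$ as an average of cosines and integrating by parts in $Y'$ shows that this interval contributes $O(x^N)$ for every $N$. This proves \eqref{slice}.

Let $c_j$ be the leading coefficient of $Q_j$. As $\tau\to0$,
\[
\tau^{1/n_j}\int h(\tau Q_j(Y))\,dY\to\int h(c_jY^{n_j})\,dY,
\]
and the limit is positive for $n_j\ge2$ by \eqref{mellin}. So there is $\tau_0>0$ such that all the integrals on the right of \eqref{slice} are positive for $\tau\le\tau_0$. For small $r$, put
\[
u=r^\sigma\rho(x/r)\chi_1(y),\qquad\Lambda=\tau_0(2r)^{-\kappa}.
\]
Then \eqref{slice} gives
\[
\int\re I(\xi\Lambda;P,u)\,\rho(\xi)\,d\xi=\iint h(\Lambda P)\,u\,dx\,dy\gtrsim r^{1+\gamma+\sigma}\asymp\Lambda^{-\mu(\sigma)}.
\]
Hence the last bound in \eqref{attain} holds for some $\lambda\in[\Lambda,2\Lambda]$. The other two hold because $\|u\|_{C^\sigma}\lesssim1$ and $r^\sigma\asymp\lambda^{-\sigma/\kappa}\le\lambda^{-\sigma/k}$.

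\subsection{Newton polyhedra: part (v)}\label{polysharp}
Relabel the variables so that $v=\bone+\sigma\bee_1$ realizes both $\mu(\sigma)$ and $\ell(\sigma)$. Let $A$ and $F$ be as in \eqref{face}, and let $\alpha^*$ be the vertex on the first axis. By Carath\'eodory's theorem,
\[
v=\sum_{\alpha\in A_0}\theta_\alpha\alpha,\qquad\theta_\alpha>0,
\]
for a linearly independent set $A_0\subset A\cap F$. Every vertex $\alpha\ne\alpha^*$ has $\alpha_j\ge2$ for some $j\ne1$. Since $v_j=1$,
\begin{equation}\label{half}
\theta_\alpha\le\tfrac12\qquad(\alpha\in A_0\setminus\{\alpha^*\}).
\end{equation}

Choose $\omega_\alpha=0$ on $A_0$ and $\omega_\alpha>0$ on $A\setminus A_0$. Require that $\sum n_\alpha\omega_\alpha\ne0$ for the relation $\sum n_\alpha\alpha=0$ of each minimal linearly dependent subset of $A$. This is possible because no such subset lies in $A_0$. Consider
\[
P_\xi(x)=\sum_{\alpha\in A}e^{-L\omega_\alpha}\xi_\alpha x^\alpha,\qquad1\le|\xi_\alpha|\le2.
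\]

\emph{All $P_\xi$ are nondegenerate when $L$ is large.} Otherwise there are a compact face $G$ and a sequence $L\to\infty$, with corresponding $\xi$ and $x\in(\R\setminus\{0\})^d$, such that
\[
\sum_{\alpha\in A\cap G}z_\alpha\alpha=0,\qquad z_\alpha=e^{-L\omega_\alpha}\xi_\alpha x^\alpha.
\]
Pass to a subsequence on which the ratios $z_\alpha/\max_{\beta\in A\cap G}|z_\beta|$ converge. The exponents with nonzero limit are linearly dependent, so they support one of the relations $\sum n_\alpha\alpha=0$ above. We have $\sum n_\alpha=0$, because $G$ lies in a hyperplane that misses $0$. Hence $\sum n_\alpha\log|z_\alpha|$ is bounded. But it equals $-L\sum n_\alpha\omega_\alpha+O(1)$, a contradiction.

\emph{The average does not vanish.} Let the $\xi_\alpha$ be independent random variables. Give $\xi_{\alpha^*}$ the density $\rho$, and the others the density $\frac12\rho(|\xi|)$. Their characteristic functions are $h_{\alpha^*}=h^*$ and $h_\alpha=h$.

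Let $u=\max\{x_1,0\}^\sigma$. In the expectation of $I(\lambda;P_\xi,\chi u)$ the cutoff can be removed with a rapidly decreasing error, because $\cn$ is convenient. Since $h$ is even, \eqref{face} gives, for fixed $L$,
\begin{equation}\label{mean}
\mathbb E\,I(\lambda;P_\xi,\chi u)=\big(2^{d-1}CK(L)+o(1)\big)B_\sigma(\lambda).
\end{equation}
Here $K(L)$ is \eqref{K} with $h_\alpha(e^{-L\omega_\alpha}\,\cdot)$ in place of $h_\alpha$.

Apply Proposition \ref{poly} again, now with $E=\R^d/F^\perp$ and $A_0\subset A\cap F$. Its hypothesis holds because $v$ is a strictly positive combination of all the vertices of $F$. Since $A_0$ is linearly independent, the limiting integral factors:
\[
\lim_{L\to\infty}L^{-\dim E_0}K(L)=C'\prod_{\alpha\in A_0}\int_0^\infty h_\alpha(y)y^{\theta_\alpha-1}dy,\qquad C'>0.
\]
This is nonzero by \eqref{mellin} and \eqref{half}. Fix $L$ so large that $K(L)\ne0$ and all $P_\xi$ are nondegenerate.

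The bound $|x\nabla P_\xi|\gtrsim W$ of Section \ref{newtongauge} is stable under small changes of $\xi$, since $|x\nabla(P_\xi-P_{\xi'})|\lesssim|\xi-\xi'|W$. By compactness it is uniform in $\xi$. So is the bound $I(\lambda;P_\xi,\chi u)=O(B_\sigma)$ of Proposition \ref{symbol}. If all these integrals were $o(B_\sigma)$, dominated convergence would contradict \eqref{mean}. Therefore $B_\sigma$ is attained for some $P_\xi$, by Proposition \ref{symbol}. This completes the proof. \qed

\end{document}
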